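\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbb S}
\renewcommand{\P}{\mathbb P}

\title{A short proof of the logarithmic energy formula for the polynomial eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Armentano, Carrasco and Fiori found the exact expected logarithmic energy of the eigenvalues of a Gaussian matrix polynomial, seen as points on the sphere. We give a short, self-contained proof of their formula for all degrees and matrix sizes. The equation for an eigenvalue and its eigenvector can be solved for one column of the constant coefficient. This single change of variables gives the law of the derivative of the determinant at a random root, and the formula then follows from $\Gamma(s+1)=s\Gamma(s)$.
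\end{abstract}

\section{Introduction and Main Result}

A classical measure of how well $N$ points are spread over the unit sphere $\S^2\subset\R^3$ is their logarithmic energy,
\[
V(x_1,\ldots,x_N)=-\sum_{1\le i<j\le N}\log\|x_i-x_j\|.
\]
Smale's 7th problem \cite{Smale} asks for an efficient construction of points whose energy is within $O(\log N)$ of the minimum $V_N$. B\'etermin and Sandier \cite{BS} proved that
\[
V_N=\frac{\kappa}{2}N^2-\frac{N\log N}{4}+CN+o(N),\qquad \kappa=\frac12-\log 2,
\]
for a constant $C$. A value for $C$ was conjectured in \cite{BHS}, and a proof of that conjecture is announced in the recent preprint \cite{OAI}.

Two well-known random configurations match the first two terms of this expansion on average. One consists of the roots of a Shub-Smale polynomial, for which Armentano, Beltr\'an and Shub \cite{ABS} obtained the expected energy
\begin{equation}\label{eq:ABS}
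\frac{\kappa}{2}N^2-\frac{N\log N}{4}-\frac{\kappa}{2}N;
\end{equation}
other derivations appear in \cite{dlTM,MY}. The other is the spherical ensemble, formed by the eigenvalues of a Gaussian matrix pencil. Its expected energy, computed by Alishahi and Zamani \cite{AZ}, is
\begin{equation}\label{eq:AZ}
\frac{\kappa}{2}N^2-\frac{N\log N}{4}+\Big(\frac{\log 2}{2}-\frac{\gamma}{4}\Big)N-\frac18+O\Big(\frac1N\Big),
\end{equation}
where $\gamma$ is Euler's constant.

Armentano, Carrasco and Fiori \cite{ACF} treated both examples as instances of the \emph{polynomial eigenvalue problem} (PEVP), and proved the following exact formula. Here a standard Gaussian matrix is one whose entries are independent with density $\pi^{-1}e^{-|z|^2}$ on $\C$.

\begin{teo}[Main Theorem, \cite{ACF}]\label{main}
Let $d,r\ge1$ and $N=dr$. Let $G_0,\ldots,G_d$ be independent standard Gaussian $r\times r$ matrices, and let $x_1,\ldots,x_N\in\S^2$ be the stereographic images of the roots of
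\[
F(z)=\det\left(\sum_{k=0}^d G_k\binom dk^{1/2}z^k\right).
\]
Then, with $\psi=\Gamma'/\Gamma$,
\[
\E\big(V(x_1,\ldots,x_N)\big)=\frac{\kappa}{2}N^2-\frac{N\log d}{4}-\frac N4\Big(1+\psi(r+1)-\psi(2)-2\log2\Big).
\]
\end{teo}

The purpose of this paper is to give a simpler proof. As far as we know, the only earlier proof for general $(d,r)$ is the one in \cite{ACF}. It applies a weighted Kac-Rice formula to the field $F$, which is not Gaussian when $r>1$. This requires the density of a Gaussian determinant at $0$ and expectations conditioned on its vanishing, both of which are obtained by integrating over the variety of singular matrices.

We count eigenvalues together with their eigenvectors. If the eigenvector is scaled to have first coordinate $1$, the eigenvalue equation expresses the first column of $G_0$ as a polynomial function of the eigenpair. An ordinary change of variables in $\C^r$ therefore suffices. By symmetry its Jacobian matrix is needed only at the origin, and there it is a Gaussian matrix. No result of \cite{ACF} is used, and neither are \eqref{eq:ABS} and \eqref{eq:AZ}.

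\begin{rmk}
Several ingredients come from earlier work. Expressing the energy through derivatives at the roots is the idea of \cite[Proposition 1]{ABS}, also used in \cite{ACF}; our identity \eqref{eq:split} is a variant of its invariant form in Michelen and Yakir \cite[Lemma 2.1]{MY}. Reducing an average over the zeros of a Gaussian system to one base point is the method of Shub and Smale \cite{SS}; see \cite{McL} for multihomogeneous systems and \cite{ABBCS} for eigenpairs. Proposition \ref{prop:law} is an analogue for the PEVP of the description of a random system at a random zero by Beltr\'an and Pardo \cite{BP}. Fyodorov \cite{Fyo} also makes the Kac-Rice formula for a determinant tractable by adding the eigenvector as a variable, and traces the resulting formula to Sommers and Iida. Our contribution is the short route from these ideas to Theorem \ref{main}.
\end{rmk}

Section \ref{sec:proof} begins by splitting the energy into a constant and two random terms. Section \ref{sec:tools} collects the tools, Section \ref{sec:terms} computes the two expectations, and Section \ref{sec:end} adds them up. In Section \ref{sec:disc} we compare the two proofs and comment on the dependence on $d$.

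\section{Technical tools and proof of Main Theorem}\label{sec:proof}

We work in homogeneous coordinates. For $p=(\alpha,\beta)\in\C^2$, put
\[
A(p)=\sum_{k=0}^d G_k\binom dk^{1/2}\alpha^{d-k}\beta^k,\qquad f(p)=\det A(p),
\]
so that $F(z)=f(1,z)$. Stereographic projection identifies $\P(\C^2)$ with $\S^2$. If the unit vectors $p,q\in\C^2$ represent $x,y\in\S^2$, the chordal distance formula reads $\|x-y\|=2|\det(p,q)|$.

Almost surely $F$ has $N$ distinct roots. Indeed, its leading coefficient and its discriminant are polynomials in the entries of the $G_k$, and neither vanishes when $A(1,z)=\operatorname{diag}(z^d-1,\ldots,z^d-r)$. We number the roots \emph{in uniformly random order} and represent them by unit vectors $p_1,\ldots,p_N\in\C^2$. Each $\ker A(p_i)$ is a line: otherwise, in a suitable basis, two columns of $A$ would vanish at $p_i$ and the root would be multiple. Define
\[
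\xi_i=\big([p_i],\ker A(p_i)\big),\qquad D_i=\|\nabla f(p_i)\|^2,\qquad X=|\det G_0|^2,
\]
where $\nabla=(\partial_\alpha,\partial_\beta)$. We call the points $\xi_i\in\P(\C^2)\times\P(\C^r)$ the \emph{eigenpairs} of $A$.

Factor $f(p)=c\prod_{j=1}^N\big(2\det(p_j,p)\big)$, and let $o\in\S^2$ be the point represented by $(1,0)$. Evaluating $f$ at $(1,0)$ and differentiating it at $p_i$ gives
\[
X=|c|^2\prod_{j=1}^N\|x_j-o\|^2,\qquad D_i=4|c|^2\prod_{j\ne i}\|x_j-x_i\|^2 .
\]
The factor $|c|^2$ cancels in $D_i/X$. Taking logarithms and summing over $i$, we get
\begin{equation}\label{eq:split}
V(x_1,\ldots,x_N)=\frac N2\log2-\frac N4\sum_{j=1}^N\log\|x_j-o\|^2-\frac14\sum_{i=1}^N\log\frac{D_i}{X}.
\end{equation}

\subsection{Technical tools}\label{sec:tools}

We use the change of variables formula for maps that need not be injective.

\begin{teo*}[Change of variables, {\cite[3.2.5]{Fed}}]
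Let $\Phi:\C^r\to\C^r$ be a polynomial map with complex Jacobian matrix $\Phi'$, and let $h:\C^r\to[0,\infty)$ be a Borel function. Then
\[
\int_{\C^r}\ \sum_{t:\,\Phi(t)=g}h(t)\,dg=\int_{\C^r}h(t)\,|\det\Phi'(t)|^2\,dt .
\]
\end{teo*}

This is the formula for Lipschitz maps, applied on an increasing sequence of balls; the real Jacobian of $\Phi$ is $|\det\Phi'|^2$.

\begin{lemma}\label{lem:inv}
The eigenpair $\xi_1$ is uniformly distributed on $\P(\C^2)\times\P(\C^r)$ and independent of $D_1$.
\end{lemma}

\begin{proof}
The entries of $A$ are independent centered complex Gaussian fields with covariance $\langle p,q\rangle^d$. Hence, for fixed unitary matrices $(U,W)\in\mathrm U(2)\times\mathrm U(r)$, the matrix polynomial $p\mapsto A(U^{-1}p)W^{-1}$ has the same law as $A$. Its eigenpairs are $(U,W)\xi_i$, and it has the same numbers $D_i$, because $U$ is an isometry and $|\det W|=1$. So $\big((U,W)\xi_1,D_1\big)$ has the same law as $(\xi_1,D_1)$. The group acts transitively on $\P(\C^2)\times\P(\C^r)$, and averaging over its Haar measure gives the claim.
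\end{proof}

Write $H_r=1+\frac12+\cdots+\frac1r$.

\begin{lemma}\label{lem:det}
The variables $\log X$ and $X\log X$ are integrable, and
\[
\frac{\E(X\log X)}{\E(X)}-\E(\log X)=H_r .
\]
\end{lemma}

\begin{proof}
We recall the classical computation of the moments of $X$ (see \cite{Good}). By Gram-Schmidt, $X$ is the product of the squared distances from each column of $G_0$ to the span of the preceding ones. These are independent, and are distributed as the squared norms of standard Gaussian vectors in $\C^k$, $k=r,\ldots,1$, that is, with densities $y^{k-1}e^{-y}/\Gamma(k)$. Thus
\[
m(s):=\E(X^s)=\prod_{k=1}^r\frac{\Gamma(k+s)}{\Gamma(k)}<\infty\qquad(s>-1).
\]
This gives the integrability and allows differentiation under the expectation. Now take the logarithmic derivative of $m(s+1)/m(s)=(s+1)\cdots(s+r)$ at $s=0$.
\end{proof}

\subsection{The two random terms}\label{sec:terms}

\begin{prop}\label{prop:first}
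For every $j$, we have $\E\big(\log\|x_j-o\|^2\big)=-2\kappa$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inv} and the random numbering, $x_j$ is uniform on $\S^2$. By Archimedes' theorem $\|x_j-o\|^2=2-2\langle x_j,o\rangle$ is then uniform on $[0,4]$, so its logarithm has mean $\log4-1=-2\kappa$.
\end{proof}

The second term is the heart of the proof. We show that the law of $D_i/d$ is the law of $X$ biased by its size.

\begin{prop}\label{prop:law}
For every $i$ and every Borel function $\varphi$ such that $X\varphi(d\cdot X)$ is integrable,
\begin{equation}\label{eq:law}
\E\big(\varphi(D_i)\big)=\frac{\E\big(X\,\varphi(d\cdot X)\big)}{\E(X)} .
\end{equation}
\end{prop}

\begin{proof}
We may take $i=1$. Since \eqref{eq:law} asserts the equality of two probability measures, we may also take $\varphi$ bounded, continuous and nonnegative.

Identify $t=(z,w)\in\C\times\C^{r-1}$ with the point $([1:z],[1:w])$ of $\P(\C^2)\times\P(\C^r)$; for $r=1$ there is no $w$. Let $g=G_0e_1$ be the first column of $G_0$, and let $B$ collect all the other entries of $G_0,\ldots,G_d$. Then
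\[
A(1,z)\begin{pmatrix}1\\ w\end{pmatrix}=g+\Phi_B(t),
\]
where $\Phi_B(t)$ is polynomial in $(B,t)$ and does not involve $g$. So $t$ is an eigenpair exactly when $g=-\Phi_B(t)$. Reading off the terms of degree at most one in $t$, we find
\[
\Phi_B(0)=0,\qquad \Phi_B'(0)=J:=\big(\sqrt d\,G_1e_1\,\big|\,G_0e_2\,\big|\cdots\big|\,G_0e_r\big).
\]
Let $D(B,t)$ be the value of $\|\nabla f(1,z)\|^2/(1+|z|^2)^{N-1}$ when the coefficients are $B$ and $g=-\Phi_B(t)$. This is a continuous function of $(B,t)$, and $D_i=D(B,t)$ whenever $\xi_i=t$.

For a Borel set $S\subset\C^r$, integrate first in $g$ and change variables by $g=-\Phi_B(t)$:
\begin{align*}
N\,\E\big(\varphi(D_1)\mathbf 1_{\{\xi_1\in S\}}\big)
&=\E_B\int_{\C^r}\ \sum_{t\in S:\ -\Phi_B(t)=g}\varphi\big(D(B,t)\big)\,\frac{e^{-\|g\|^2}}{\pi^r}\,dg\\
&=\int_S\rho_\varphi(t)\,dt,
\end{align*}
where
\begin{equation}\label{eq:rho}
\rho_\varphi(t)=\pi^{-r}\,\E_B\Big(\varphi\big(D(B,t)\big)\,|\det\Phi_B'(t)|^2\,e^{-\|\Phi_B(t)\|^2}\Big).
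\end{equation}
For $t$ in a bounded set, the integrand in \eqref{eq:rho} is bounded by a fixed polynomial in $\|B\|$, so $\rho_\varphi$ is continuous by dominated convergence. Write $\rho$ for $\rho_\varphi$ with $\varphi\equiv1$. The independence in Lemma \ref{lem:inv} gives
\[
\rho_\varphi=\E\big(\varphi(D_1)\big)\,\rho
\]
almost everywhere, and hence everywhere.

We evaluate this at $t=0$, where $g=0$. In that case $f(\alpha,0)=0$ for all $\alpha$. Also, the first column of $A(1,z)$ is $z\sqrt d\,G_1e_1+O(z^2)$, so $f(1,z)=z\det J+O(z^2)$. Therefore $D(B,0)=|\det J|^2$, and
\[
\E\big(\varphi(D_1)\big)=\frac{\rho_\varphi(0)}{\rho(0)}=\frac{\E\big(|\det J|^2\,\varphi(|\det J|^2)\big)}{\E\big(|\det J|^2\big)} .
\]
Finally, $J$ is a standard Gaussian matrix with one column multiplied by $\sqrt d$, so $|\det J|^2$ has the law of $d\cdot X$.
\end{proof}

\subsection{Proof of Main Theorem}\label{sec:end}

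Proposition \ref{prop:law} with $\varphi=\log$, followed by Lemma \ref{lem:det}, gives
\[
\E\Big(\log\frac{D_i}{X}\Big)=\log d+\frac{\E(X\log X)}{\E(X)}-\E(\log X)=\log d+H_r .
\]
Inserting this and Proposition \ref{prop:first} in \eqref{eq:split}, we obtain
\begin{equation}\label{eq:final}
\E\big(V(x_1,\ldots,x_N)\big)=\frac N2\log2+\frac\kappa2N^2-\frac N4\big(\log d+H_r\big).
\end{equation}
Since $\psi(k+1)-\psi(k)=1/k$, we have $H_r=1+\psi(r+1)-\psi(2)$, so \eqref{eq:final} is the formula of Theorem \ref{main}. \qed

\section{Discussion}\label{sec:disc}

Formula \eqref{eq:rho} is a Kac-Rice density for the Gaussian system $A(p)v=0$. It needs no general theory, because the column $g$ enters the system additively. The kernel of $A$ also appears in \cite{ACF}, but only after conditioning on $F(z)=0$, as a way of fibering the singular matrices over $\P(\C^r)$. Two normal Jacobians are computed there, and they turn out to be reciprocal. When the eigenvector is a variable from the start, neither of them arises, and there is no need for the density of the determinant or for conditioning on its vanishing.

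Two further simplifications come from taking ratios. Comparing $\rho_\varphi$ with $\rho$ at one point removes the Gaussian regression, the volume of projective space and the integrals over the plane. Comparing $D_i$ with $X$ removes the separate evaluations of $\E(\log X)$ and $\E(X\log X)$. The argument also explains the two parts of the answer: $\log d$ comes from the rescaled column of $J$, and $H_r$ is the increase in the mean of $\log X$ under size-biasing.

To see the dependence on $d$, substitute $d=N/r$ in \eqref{eq:final}:
\[
\E\big(V(x_1,\ldots,x_N)\big)=\frac\kappa2N^2-\frac{N\log N}{4}+\frac N4\Big(2\log2-(H_r-\log r)\Big).
\]
The sequence $H_r-\log r$ decreases strictly from $1$ to $\gamma$, since $\frac1{r+1}<\log(1+\frac1r)$. For fixed $N$, the expected energy is therefore a strictly decreasing function of the divisor $d$. This recovers the ordering found in \cite{ACF}: the spherical ensemble \eqref{eq:AZ}, with $d=1$, has the largest expected energy in the family, and the Shub-Smale roots \eqref{eq:ABS}, with $d=N$, have the smallest.

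\end{document}
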